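\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\diag}{diag}

\title{Random splitting of fluid models:\\ Short proofs of ergodicity and convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agazzi, Mattingly and Melikechi gave a criterion for a random splitting to have at most one invariant measure, proved that the splitting converges to the deterministic flow, and established unique ergodicity for conservative Lorenz-96 and for Galerkin approximations of 2D Euler. We give short, self-contained proofs of these results. The criterion follows from the Hahn decomposition and Fubini's theorem, and convergence follows from one telescoping sum. The two fluid models are treated together, with no Lie brackets and no steering construction: after squaring the coordinates, the level sets become convex and every splitting vector field has constant direction.
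\end{abstract}

\maketitle

\section{Introduction}

This paper concerns random splitting, a way of adding noise to a fluid model without disturbing its conservation laws. One writes the vector field of the model as a sum $V=V_1+\dots+V_n$ and follows $V_1,\dots,V_n$ cyclically for independent exponential times of mean $h$. Agazzi, Mattingly and Melikechi \cite{AMM} proved the following about the resulting Markov chain.\footnote{Statement numbers refer to the arXiv version of \cite{AMM}.}
\begin{enumerate}
\item Suppose some point of an orbit can be reached from every point of that orbit by a map that is a submersion in the flow times. Then the orbit carries at most one invariant probability measure, and any such measure is absolutely continuous \cite[Theorem 3.1]{AMM}.
\item If the orbits are bounded, the chain converges to the flow of $V$ as $h\to0$, at rate $h$ in expectation and also almost surely \cite[Theorems 4.1 and 4.5]{AMM}.
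\item For conservative Lorenz-96 and Galerkin approximations of 2D Euler, the nondegenerate points of a level set of the conserved quantities form a single orbit. This orbit carries exactly one invariant probability measure \cite[Propositions 5.2 and 6.6]{AMM}.
\end{enumerate}
We prove all three statements, under the same or weaker hypotheses, without using any result of \cite{AMM}. The forced and damped variants in \cite[Section 7]{AMM} are not reconsidered here.

\subsection{Three simplifications}

The proof of (1) in \cite{AMM} combines a minorization that is locally uniform in the starting point, the ergodic decomposition, and the invariance of the singular part of an invariant measure. We need none of these. It is enough to look at the chain started from two points, and the Hahn decomposition supplies those points.

The proof of (2) in \cite{AMM} has separate commutator expansions for the two modes of convergence, together with exponential concentration bounds. We expand the error once. Taking expectations gives the first mode of convergence, and summing by parts gives the second.

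The largest saving is in the Euler case of (3). There \cite{AMM} steers each nondegenerate point to a fixed target in four stages, computes the rank of a large block matrix, and invokes the Lie bracket submersion theorem and Nagano's theorem. We use instead that each splitting field moves the vector $(q_1^2,\dots,q_d^2)$ in a fixed direction. Convexity then shows that there is one orbit of full measure, and preservation of volume lets us pass from times of either sign to positive times. The only work specific to Euler is a short lemma about a lattice walk, which gives both the rank condition and the description of the orbit.

\subsection{Earlier work}

Submersions in the switching times were used to study invariant measures by Bakhtin and Hurth \cite{BH} and by Bena\"im, Le Borgne, Malrieu and Zitt \cite{BLMZ}. Bena\"im and Tough \cite{BT} give a short proof of uniqueness and absolute continuity on compact spaces, starting from a Doeblin point. Our use of the Hahn decomposition is a standard device for Markov chains. Obtaining positive-time controllability from a finite invariant volume is an idea of Lobry \cite{Lobry}; see also \cite{Hairer}. The telescoping sum we use is the usual one of weak error analysis \cite{TT}, and summation by parts is routine in averaging.

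Closest to our treatment of Euler is the work of Sznitman and Widmayer \cite{SW}. In studying a diffusion with stirring vector fields, they describe the energy--enstrophy level sets and their conditional measures through the polytope of squared amplitudes. Propagation of modes through the lattice is familiar from \cite{EM,HM} and is also used in \cite{AMM}. What we add is the reduction of (3), for both models, to one statement about triad fields (Theorem~\ref{thm:triad}).

\subsection*{Organization of paper}

Section~\ref{sec:setting} fixes notation. Sections~\ref{sec:erg} and~\ref{sec:conv} prove (1) and (2). Section~\ref{sec:triad} treats general triad systems, and Sections~\ref{sec:lorenz} and~\ref{sec:euler} deduce (3).

\section{The general setting}\label{sec:setting}

Let $V_1,\dots,V_n$ be complete $\mathcal C^2$ vector fields on $\R^d$ with flows $\varphi^{(1)},\dots,\varphi^{(n)}$. For $t\in\R^{mn}$ put
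\[
\Phi^m(x,t)=\Phi^m_t(x)\coloneqq\varphi^{(n)}_{t_{mn}}\circ\dots\circ\varphi^{(1)}_{t_1}(x),
\]
where the superscripts run through $1,\dots,n$ a total of $m$ times. We write $\Phi=\Phi^1$ and $\R_+=(0,\infty)$. Note that
\begin{equation}\label{eq:columns}
D_t\Phi(x,0)\ \text{ has columns }\ V_1(x),\dots,V_n(x).
\end{equation}
Let $\tau_1,\tau_2,\dots$ be independent exponential variables of mean $1$, and let $h>0$. The \emph{random splitting} is the Markov chain $\Phi^m_{h\tau}(x)$. Its kernel $P_h$ satisfies $P_h^m(x,A)=\mathbb P(\Phi^m_{h\tau}(x)\in A)$.

The \emph{orbit} of $x$ is $\{\Phi^m_t(x):m\ge1,\ t\in\R^{mn}\}$. The orbits partition $\R^d$. By the orbit theorem \cite{Sussmann,Jurdjevic}, each orbit $\X$ is a connected immersed $\mathcal C^2$ submanifold to which the $V_k$ are tangent. This theorem is needed only to make sense of statements about a general orbit. We write $\lambda$ for the Riemannian volume on $\X$. Each $\Phi^m_t$ is a diffeomorphism of $\X$, and so preserves $\lambda$-null sets.

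\section{Ergodicity}\label{sec:erg}

Fix an orbit $\X$ and $h>0$. For $x\in\X$ define
\[
\RR(x)\coloneqq\big\{\Phi^m(x,t): m\ge1,\ t\in\R_+^{mn},\ D_t\Phi^m(x,t)\text{ is onto the tangent space of }\X\big\}.
\]
The hypothesis of \cite[Theorem 3.1]{AMM} is that one point $x_*$ lies in every $\RR(x)$. We only need these sets to meet in pairs.

\begin{theorem}\label{thm:erg}
Suppose $\RR(x)\cap\RR(y)\neq\emptyset$ for all $x,y\in\X$. Then there is at most one $P_h$-invariant probability measure on $\X$, and any such measure is absolutely continuous with respect to $\lambda$.
\end{theorem}

\begin{lemma}\label{lem:null}
The set $\RR(x)$ is open. If $A$ is Borel and $P_h^m(x,A)=0$ for all $m\geq1$, then each $z\in\RR(x)$ has a neighborhood $U$ with $\lambda(A\cap U)=0$.
\end{lemma}

\begin{proof}
Write $z=\Phi^m(x,t)$ as in the definition of $\RR(x)$. In suitable $\mathcal C^1$ coordinates near $t$ and $z$, the map $\Phi^m(x,\cdot)$ is a projection $U\times U'\to U$. Hence $U\subset\RR(x)$. The flow times have a positive density on $\R_+^{mn}$, so $(A\cap U)\times U'$ is Lebesgue null. By Fubini's theorem so is $A\cap U$.
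\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:erg}]
Suppose $\mu_1\neq\mu_2$ are invariant probability measures, and let $\sigma=\mu_1-\mu_2=\sigma^+-\sigma^-$. Since $\sigma(\X)=0$, both $\sigma^+$ and $\sigma^-$ are nonzero. Let $A$ be the positive set in a Hahn decomposition of $\sigma$. For every $m$, invariance gives
\[
\sigma^+(\X)=\sigma(A)=\int P_h^m(x,A)\,\sigma^+(dx)-\int P_h^m(y,A)\,\sigma^-(dy).
\]
This forces $P_h^m(x,A^c)=0$ for $\sigma^+$-almost every $x$ and $P_h^m(y,A)=0$ for $\sigma^-$-almost every $y$. Choose $x$ and $y$ for which this holds for all $m$. By Lemma~\ref{lem:null}, a point of $\RR(x)\cap\RR(y)$ has a neighborhood in which both $A$ and $A^c$ are $\lambda$-null. This is impossible.

Now let $\mu=\mu_{ac}+\mu_s$ be the Lebesgue decomposition of an invariant probability measure, with $\mu_s$ carried by a $\lambda$-null set $A$. Each $(\Phi^m_{h\tau})^{-1}(A)$ is $\lambda$-null, so $\mu_{ac}P_h^m(A)=0$. Therefore
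\[
\mu_s(\X)=\mu(A)=\int P_h^m(x,A)\,\mu_s(dx).
\]
If $\mu_s\neq0$, some $x$ satisfies $P_h^m(x,A^c)=0$ for all $m$. Then $A$ and $A^c$ are again both null near a point of $\RR(x)$, which is impossible.
\end{proof}

For conservative systems the hypothesis of Theorem~\ref{thm:erg} can be checked without steering to any particular point.

\begin{corollary}\label{cor:cons}
Suppose that
\begin{enumerate}
\item[(a)] all the flows $\varphi^{(k)}$ preserve a probability measure $\nu$ on $\X$ that is positive on nonempty open sets;
\item[(b)] from each $x\in\X$ one can reach, using nonnegative times, a point at which $V_1,\dots,V_n$ span the tangent space of $\X$.
\end{enumerate}
Then every $\RR(x)$ is dense in $\X$, and $\nu$ is the only $P_h$-invariant probability measure on $\X$.
\end{corollary}

\begin{proof}
Follow the times in (b) by one cycle of zero times. By \eqref{eq:columns} the derivative in $t$ is then onto, and it remains onto when all times are increased slightly. So $\RR(x)\ne\emptyset$.

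Let $F$ be the closure of $\RR(x)$ in $\X$, and let $s\in\R_+^n$. The chain rule gives $\Phi_s(\RR(x))\subset\RR(x)$, so $\Phi_s(F)\subset F$. By (a), the set $F\setminus\Phi_s(F)$ is $\nu$-null. Its open subset $\RR(x)\setminus\Phi_s(F)$ is therefore empty, and hence $\Phi_s(F)=F$. Letting all but one of the $s_k$ tend to $0$, we see that each $\varphi^{(k)}$ maps $F$ into itself in both time directions. Since $\X$ is an orbit, $F=\X$.

Two dense open sets meet, so Theorem~\ref{thm:erg} applies. Finally, $\nu$ is $P_h$-invariant by (a).
\end{proof}

\section{Convergence to the deterministic flow}\label{sec:conv}

In this section we make the same assumption as \cite[Section 4]{AMM}.

\begin{assumption}\label{ass:bounded}
Every orbit is bounded.
\end{assumption}

The field $V=\sum_kV_k$ is tangent to every orbit, so its trajectories do not leave orbits. Thus its flow $\Psi$ is defined and $\mathcal C^2$ on $\R\times\R^d$. Fix an orbit $\X$. For $f\in\mathcal C^2(\X)$, let $\|f\|_2$ be the largest of the suprema of $|f|$, $\|Df\|$ and $\|D^2f\|$ over $\X$.\footnote{Here $D^2f$ is the Riemannian Hessian. The proof is unchanged if $f$ is defined near $\X$ and ambient derivatives are used.} Put
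\[
S_tf\coloneqq f\circ\Psi_t,\qquad \widetilde S^m_{h\tau}f\coloneqq f\circ\Phi^m_{h\tau},\qquad
\|B\|_{2\to0}\coloneqq\sup\{|Bf(x)|:x\in\X,\ \|f\|_2\le1\}.
\]

\begin{theorem}\label{thm:conv}
Let Assumption~\ref{ass:bounded} hold, fix $t>0$, and set $h=t/m$.
\begin{enumerate}
\item[(a)] There is a constant $C(t)$ such that $\|P_h^m-S_t\|_{2\to0}\le C(t)h$ for all $m\geq1$.
\item[(b)] Almost surely, $\|\widetilde S^m_{h\tau}-S_t\|_{2\to0}\to0$ as $m\to\infty$.
\end{enumerate}
\end{theorem}

Part (b) is stated in \cite[Theorem 4.5]{AMM} along perfect squares $m$, and is quoted in the present form in \cite{AGM}. Both parts follow from one expansion. Write $\tau_{i,k}=\tau_{(i-1)n+k}$ and $T_i=\sum_{k=1}^n\tau_{i,k}$.

\begin{lemma}\label{lem:expand}
There is a constant $K=K(t,\X)$ such that, for all $m\ge1$, $x\in\X$ and $\|f\|_2\le1$,
\begin{equation}\label{eq:expand}
\Big|f(\Phi^m_{h\tau}(x))-f(\Psi_t(x))-h\sum_{k=1}^n\sum_{i=1}^m(\tau_{i,k}-1)u_{i,k}\Big|\le Kh^2\sum_{i=1}^m(T_i^2+n^2).
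\end{equation}
Here the $u_{i,k}$ are random variables that depend on $\tau$ only through the first $i-1$ cycles and satisfy
\begin{equation}\label{eq:u}
|u_{i,k}|\le K,\qquad |u_{i+1,k}-u_{i,k}|\le Kh(T_i+n).
\end{equation}
\end{lemma}

\begin{proof}
Let $g_s=f\circ\Psi_s$ for $0\le s\le t$, and let vector fields act as derivations. We first claim that $|V_kg_s|\le K$ and $|V_jV_kg_s|\le K$ on $\X$, with $K$ independent of $f$ and $s$. The values of these functions at $x$ are the derivatives $\partial_b$ and $\partial_a\partial_b$ of $f\circ\Gamma$ at $(0,0)$, where
\[
\Gamma(a,b)=\Psi_s\circ\varphi^{(k)}_b\circ\varphi^{(j)}_a(x)\in\X.
\]
By the chain rule they are bounded by $\|\partial_b\Gamma\|$ and $\|\partial_a\Gamma\|\|\partial_b\Gamma\|+\|\partial_a\partial_b\Gamma\|$. These bounds are continuous in $(s,x)$ on the compact set $[0,t]\times\overline\X$, which proves the claim.

It follows that $V_kg_s$ changes at rate at most $K$ along each $V_j$, and at rate at most $nK$ along $V$. It also changes at rate at most $nK$ in $s$, because $\partial_sV_kg_s=V_kVg_s$. Set
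\[
x_0=x,\qquad x_i=\Phi^i_{h\tau}(x),\qquad f_i=g_{t-ih},\qquad u_{i,k}=V_kf_i(x_{i-1}).
\]
The rates just listed give \eqref{eq:u}. Integrating along the $i$th cycle and along the true flow, they also give
\begin{align*}
\Big|f_i(x_i)-f_i(x_{i-1})-h\sum_k\tau_{i,k}u_{i,k}\Big|&\le Kh^2T_i^2,\\
\Big|f_i(\Psi_h(x_{i-1}))-f_i(x_{i-1})-h\sum_ku_{i,k}\Big|&\le Kh^2n^2.
\end{align*}
Subtract the second expansion from the first and sum over $i$. Since $f_i\circ\Psi_h=f_{i-1}$, the terms $f_i(x_i)-f_{i-1}(x_{i-1})$ telescope to $f(x_m)-f(\Psi_t(x))$. This is \eqref{eq:expand}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
The variable $u_{i,k}$ is bounded and independent of $\tau_{i,k}$, so the double sum in \eqref{eq:expand} has mean zero. Since $\mathbb ET_i^2=n^2+n$, part (a) holds with $C(t)=Kt(2n^2+n)$.

For (b), let $Y_m$ be the maximum of $|\sum_{l\le i}(\tau_{l,k}-1)|$ over $i\le m$ and $k\le n$. Summing by parts in $i$ and using \eqref{eq:u}, we get
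\[
\|\widetilde S^m_{h\tau}-S_t\|_{2\to0}\le nK\,hY_m\Big(1+h\sum_{i=1}^m(T_i+n)\Big)+Kh^2\sum_{i=1}^m(T_i^2+n^2).
\]
By the strong law of large numbers, almost surely $hY_m=tY_m/m\to0$ and both sums are $\mathcal O(m)$. So the right side tends to $0$.
\end{proof}

\section{Triad systems}\label{sec:triad}

A \emph{triad field} on $\R^d$ is a vector field of the form
\[
W(q)=c_\alpha q_\beta q_\gamma e_\alpha+c_\beta q_\alpha q_\gamma e_\beta+c_\gamma q_\alpha q_\beta e_\gamma,
\]
where $\alpha,\beta,\gamma$ are distinct indices. Its \emph{coefficient vector} is $c=c_\alpha e_\alpha+c_\beta e_\beta+c_\gamma e_\gamma$. Writing $q^2=(q_1^2,\dots,q_d^2)$, we have
\begin{equation}\label{eq:direction}
\frac{d}{dt}\,q^2=2\diag(q)W(q)=2q_\alpha q_\beta q_\gamma\,c
\end{equation}
along $W$. Thus $q^2$ moves in the constant direction $c$. In this section $V_1,\dots,V_n$ are triad fields satisfying the following.

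\begin{assumption}\label{ass:triad}
The coefficient vectors span $\ker L$, where $L$ is an $r\times d$ matrix of rank $r$ whose first row is $(1,\dots,1)$ and in which every column occurs at least twice.
\end{assumption}

By \eqref{eq:direction} the flows conserve $H(q)\coloneqq Lq^2$, and in particular $\|q\|^2$. So the fields are complete and Assumption~\ref{ass:bounded} holds. The flows also preserve Lebesgue measure, because no component of a triad field depends on its own coordinate.

\begin{definition}
A set $A\subset\{1,\dots,d\}$ is {\normalfont saturated} if, for each field and each labeling $\alpha,\beta,\gamma$ of its three indices,
\[
\beta,\gamma\in A\ \text{ and }\ c_\alpha\neq0\quad\Longrightarrow\quad\alpha\in A.
\]
A point $q$ is {\normalfont generating} if its support $\{\alpha:q_\alpha\ne0\}$ lies in no saturated set other than $\{1,\dots,d\}$. It is {\normalfont generic} if its support is $\{1,\dots,d\}$.
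\end{definition}

Let $M=\{H=H_0\}$ be a level set and put $p=d-r$. Let $\lambda$ denote $p$-dimensional Hausdorff measure on $M$, which is the Riemannian volume wherever $M$ is a $p$-dimensional manifold.

\begin{theorem}\label{thm:triad}
Let Assumption~\ref{ass:triad} hold, and suppose the set $\Q$ of generating points of $M$ is nonempty. Then $\Q$ is a single orbit, it has dimension $p$, and $\lambda(M\setminus\Q)=0$. For every $h>0$ there is exactly one $P_h$-invariant probability measure on $\Q$, namely the microcanonical measure
\begin{equation}\label{eq:micro}
\nu(dq)\propto\det\big(DH(q)DH(q)^{\mathsf T}\big)^{-1/2}\,\lambda(dq).
\end{equation}
In particular, $\nu$ is ergodic and is the only absolutely continuous $P_h$-invariant probability measure on $M$.
\end{theorem}

\begin{proof}
Let $G$ be the set of generic points of $M$.

\smallskip\noindent\textit{Step 1: Reaching $G$.}
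Suppose the support of $q$ is not saturated. Then some field has $c_\alpha q_\beta q_\gamma\neq0$ while $q_\alpha=0$, and following it for a short positive time strictly enlarges the support. Repeating this, we reach a point with saturated support. If $q$ is generating, that point is generic. In particular $G\ne\emptyset$.

Conversely, if $A$ is saturated, every field is tangent to the subspace of points supported in $A$. So the orbit of a point that is not generating misses $G$.

\smallskip\noindent\textit{Step 2: $G$ lies in one orbit.}
At $q\in G$ the derivative $DH(q)=2L\diag(q)$ is onto, so $G$ is a $p$-dimensional manifold. By \eqref{eq:direction} and Assumption~\ref{ass:triad},
\begin{equation}\label{eq:span}
\operatorname{span}\{V_1(q),\dots,V_n(q)\}=\diag(q)^{-1}\ker L=\ker DH(q)=T_qG.
\end{equation}
In view of \eqref{eq:columns}, each orbit therefore meets $G$ in an open subset of $G$. The part of $G$ in any one open orthant is connected, because $q\mapsto q^2$ maps it homeomorphically onto the convex set $\{y\in\R_+^d:Ly=H_0\}$. So it lies in one orbit.

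Next consider two orthants that differ only in the sign of $q_\alpha$. Choose $\alpha'\neq\alpha$ with the same column of $L$. Take a point of $G$ in one of the two orthants and rotate $(q_\alpha,q_{\alpha'})$ until $q_\alpha=0$, keeping the sign of $q_{\alpha'}$. This gives a point of $M$ whose only zero coordinate is $q_\alpha$. Since $e_\alpha-e_{\alpha'}\in\ker L$, some field has $c_\alpha\ne0$. The $\alpha$-component of this field is nonzero at our point, so its trajectory passes from one orthant into the other. As any two orthants are joined by single sign changes, all of $G$ lies in one orbit.

By Step 1 this orbit is $\Q$. It is the union of the images of $G$ under the maps $\Phi^m_t$, which are diffeomorphisms of $\R^d$ preserving $H$. Hence $\Q$ is open in $M$ and $DH$ is onto at each of its points.

\smallskip\noindent\textit{Step 3: $M\setminus G$ is null.}
The $p$-dimensional affine space $\{Ly=H_0\}$ contains a point of $\R^d_+$. So its nonnegative points with any given proper support form a convex set of dimension less than $p$, and $y\mapsto(\pm\sqrt{y_\alpha})_\alpha$ is smooth on that set. Finitely many such images cover $M\setminus G$. Thus $\lambda(M\setminus G)=0$.

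\smallskip\noindent\textit{Step 4: The measure.}
Near a point of $\Q$, complete $H$ to coordinates $(H,\theta)$ on $\R^d$ and write $dq=\rho(H,\theta)\,dH\,d\theta$. The measure $\rho(H_0,\theta)\,d\theta$ on $\Q$ does not depend on the choice of $\theta$, and it equals the right side of \eqref{eq:micro}. The flows preserve it, because they preserve $H$ and $dq$.

To see that it is finite, group the indices with equal columns of $L$ into blocks, of sizes $d_s\ge2$. In block $s$ use polar coordinates, with squared radius $v_s$ and angle $\omega_s$. Then
\[
dq=\prod_s\tfrac12\,v_s^{d_s/2-1}\,dv_s\,d\omega_s,
\]
and $H$ is a linear function of $v$ of rank $r$. Complete it to linear coordinates $(H,\eta)$ for $v$, and take $\theta=(\eta,\omega)$. On $G$ both $v$ and $\eta$ are bounded, and so is the density, since $d_s\geq2$. With Step 3, this shows that the total mass is finite.

\smallskip
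Step 4 gives hypothesis (a) of Corollary~\ref{cor:cons}. Step 1 and \eqref{eq:span} give hypothesis (b). So $\nu$ is the unique invariant probability measure on $\Q$, and is therefore ergodic. By Step 3, every absolutely continuous measure on $M$ is carried by $\Q$.
\end{proof}

\begin{remark}
Exact controllability in positive time, proved for Euler in {\normalfont\cite[Proposition 6.9]{AMM}}, also follows. The reversed family $-V_n,\dots,-V_1$ satisfies the same hypotheses. So for each $z\in\Q$, the points that can be steered to $z$ in positive times include a nonempty open set. This set meets the dense set $\RR(x)$, whence $\RR(x)=\Q$ for every $x\in\Q$.
\end{remark}

\section{Conservative Lorenz-96}\label{sec:lorenz}

Here $d=n\ge4$, indices are taken modulo $n$, and the splitting fields are
\[
V_k(x)=x_{k-1}(x_{k+1}e_k-x_ke_{k+1}).
\]

\begin{proposition}\label{prop:lorenz}
For every $R>0$, the set
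\[
\Big\{x:\|x\|=R,\ \sum_kx_{k-1}^2(x_k^2+x_{k+1}^2)\ne0\Big\}
\]
is a single orbit. For every $h>0$, normalized surface measure is the only $P_h$-invariant probability measure on it.
\end{proposition}

\begin{proof}
The field $V_k$ is a triad field on the indices $k-1,k,k+1$, with coefficient vector $e_k-e_{k+1}$. So Assumption~\ref{ass:triad} holds with $L=(1,\dots,1)$, and \eqref{eq:micro} is surface measure.

A set is saturated exactly when, for each $k$, if it contains $k-1$ and one of $k,k+1$, then it contains both. A saturated set with two indices at cyclic distance $1$ or $2$ therefore contains two consecutive indices, and then all indices. A set with no such pair is itself saturated. Thus the displayed set consists of the generating points of the sphere, and Theorem~\ref{thm:triad} applies.
\end{proof}

\section{Galerkin approximations of 2D Euler}\label{sec:euler}

\subsection{The splitting}

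We recall the model of \cite[Section 6.1]{AMM}. Fix $N\ge2$ and let
\[
B=\{j\in\mathbb Z^2\setminus\{0\}:|j_1|,|j_2|\le N\},\qquad
\mathbb Z_N^2=\{j\in B: j_2>0,\text{ or }j_2=0\text{ and }j_1>0\}.
\]
Each $j\in\mathbb Z^2_N$ carries two coordinates $q_{j,+}$ and $q_{j,-}$, the real and imaginary parts of the $j$th Fourier mode of the vorticity. Thus $d=4N(N+1)$. Put
\[
\kappa_j=|j|^{-2},\qquad k^\perp=(k_2,-k_1),\qquad C_{jk}=\frac{\langle j,k^\perp\rangle}{4\pi}(\kappa_j-\kappa_k).
\]
There is one splitting field for each relation $j+k=\ell$ in $\mathbb Z_N^2$ and each pair of signs $\chi,\chi'$. It is the triad field on the indices $(j,\chi)$, $(k,\chi')$, $(\ell,\chi\chi')$ with coefficients
\begin{equation}\label{eq:coeff}
\pm\big(C_{k\ell},\,C_{j\ell},\,-C_{jk}\big)=\pm\frac{\langle j,k^\perp\rangle}{4\pi}\big(\kappa_\ell-\kappa_k,\ \kappa_j-\kappa_\ell,\ \kappa_k-\kappa_j\big),
\end{equation}
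where the minus sign is taken when $\chi=\chi'=-$. If $j$ and $k$ are parallel, the field vanishes and we discard it.

Let $L$ be the $2\times d$ matrix whose column $(j,\chi)$ is $(1,\kappa_j)^{\mathsf T}$. The two components of $H(q)=Lq^2$ are the enstrophy and the energy. By \eqref{eq:coeff}, every coefficient vector lies in $\ker L$.

Also by \eqref{eq:coeff}, the coefficient of one mode of a triad is nonzero exactly when the other two modes have different lengths. If we read $(-j,\chi)$ as $(j,\chi)$, a set $A$ is therefore saturated exactly when it obeys the rule
\begin{equation}\label{eq:rule}
(j,\chi),(k,\chi')\in A,\quad \langle j,k^\perp\rangle\ne0,\quad |j|\ne|k|,\quad j+k\in B\quad\Longrightarrow\quad(j+k,\chi\chi')\in A.
\end{equation}
This rule is the operation $\oplus$ of \cite{AMM}. As in \cite[Definition 6.3]{AMM}, a point is \emph{nondegenerate} if repeated application of \eqref{eq:rule} to its support produces the indices
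\begin{equation}\label{eq:seed}
((1,0),+),\qquad((0,1),+),\qquad(j^*,-)\ \text{ for some }j^*\text{ with }|j^*|>1.
\end{equation}

\subsection{Ergodicity}

\begin{theorem}\label{thm:euler}
Let $\Q_0$ be a level set of energy and enstrophy that contains a nondegenerate point. Then its nondegenerate points form a single orbit $\Q$, which has full volume in $\Q_0$. For every $h>0$ there is exactly one $P_h$-invariant probability measure on $\Q$. It is given by \eqref{eq:micro}, and it is the only absolutely continuous invariant probability measure on $\Q_0$.
\end{theorem}

\begin{lemma}\label{lem:lattice}
A saturated set $A$ that contains the indices \eqref{eq:seed} contains all indices.
\end{lemma}

\begin{proof}
Let $A_\chi=\{j\in B:(j,\chi)\in A\}$. Apply \eqref{eq:rule} with $\chi'=+$ and $k$ a unit vector. It shows that, from any $j\in A_\chi$ with $|j|>1$, a unit step in $B$ that is not parallel to $j$ stays in $A_\chi$. So a point off the axes may step in every direction, and a point on an axis with $|j|>1$ may step off the axis to either side.

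Hence, if $A_\chi$ has a point with $|j|>1$, it has a point off the axes. It then contains all points of $B$ in that closed quadrant. Stepping off the axes at $(\pm2,0)$ and $(0,\pm2)$, we enter the other quadrants, so $A_\chi=B$.

Since $j^*\in A_-$, this gives $A_-=B$. Applying \eqref{eq:rule} to $(1,0),(1,1)\in A_-$ gives $(2,1)\in A_+$, and so $A_+=B$ too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euler}]
By Lemma~\ref{lem:lattice}, the nondegenerate points are exactly the generating points. So by Theorem~\ref{thm:triad} it suffices to check Assumption~\ref{ass:triad}. The matrix $L$ has rank $2$, and its columns $(j,+)$ and $(j,-)$ are equal. It remains to show that any $w\in\R^d$ orthogonal to all coefficient vectors is a combination of the rows of $L$.

Subtracting such a combination, we may assume that $w$ vanishes at $((1,0),+)$ and $((1,1),-)$, where $\kappa$ takes the distinct values $1$ and $\frac12$. The triad $(1,0)+(0,1)=(1,1)$ with $\chi=\chi'=+$ has coefficients proportional to $(1,-1,0)$. So $w$ also vanishes at $((0,1),+)$. Finally, the zero set of $w$ is saturated, since
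\[
c_\alpha w_\alpha+c_\beta w_\beta+c_\gamma w_\gamma=0
\]
for every field. By Lemma~\ref{lem:lattice}, $w=0$.
\end{proof}

\begin{remark}
The proof does not require $\Q_0$ to be smooth or the triad flows to be periodic. Critical level sets and separatrix trajectories therefore need no separate treatment. Also, both fluid models satisfy Assumption~\ref{ass:bounded}, so Theorem~\ref{thm:conv} applies to them from every initial condition.
\end{remark}

\end{document}
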